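\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\eee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\tr}{\mathrm{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}

\begin{document}
\title{\bfseries Volumes of hyperbolic simplices, crosspolytopes, and their truncations in every dimension}
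\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express the hyperbolic volumes of all orthocentric simplices and all asymmetric crosspolytopes as absolutely convergent one-dimensional integrals, in every dimension $d\geq2$. Kabluchko and Schange obtained such formulas for acute and rectangular simplices and for crosspolytopes when $d$ is even. We also allow the polytope $P$ to extend arbitrarily far beyond the Klein ball, in which case we compute the volume of the truncation $P\cap P^\circ$. This covers hyperideal regular simplices, cubes, and crosspolytopes, as well as all ideal hypersimplices. The formulas come from a single identity that holds, in particular, for every hyperbolic polytope of finite volume. For example, if $d\geq3$ is odd and $\Phi$ is the standard normal distribution function, then the ideal regular crosspolytope has volume
\[
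\frac{(-4)^{(d+1)/2}\pi^{(d-1)/2}}{\Gamma(\frac{d+1}2)}
\int_0^\infty\Big(\Phi(-y)^d\,\eee^{(d-1)y^2/2}-\Re\big[\Phi(\ii y)^d\big]\,\eee^{-(d-1)y^2/2}\Big)\frac{\dd y}{y}.
\]
Finally, we prove that the simplicial density bound for ball packings is strictly monotone in the radius in every dimension.
\end{abstract}

\tableofcontents

\section{Introduction and main results}
\subsection{Motivation and overview}
Kabluchko and Schange~\cite{KS} computed the angles of several families of polytopes in constant curvature. From these they derived one-dimensional integrals for the volumes of acute orthocentric simplices, rectangular simplices, and asymmetric crosspolytopes \cite[Theorems~1.5, 4.3, 6.3 and~8.2]{KS}. They pass from angles to volumes by the Poincar\'e relation, which contains the volume only when the dimension is even. In positive curvature, volumes are solid angles, and odd dimensions are accessible through \cite{KSangles} and \cite[Theorem~7.3]{KS}. We therefore work in negative curvature, normalized to be $-1$. We prove the following.

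\begin{itemize}
\item \emph{Every dimension.} The three volume formulas extend to all $d\geq2$, and the integrals remain absolutely convergent.
\item \emph{Every orthocentric simplex.} The orthocenter may lie outside the simplex, on the ideal boundary, or beyond it (Theorem~\ref{thm:simplex}).
\item \emph{Every size.} Vertices, and also faces of positive dimension, may lie outside the Klein ball. The formulas then give the volume of the truncated polytope. Crosspolytopes and boxes become the two ends of one family (Theorem~\ref{thm:cross}).
\item \emph{A general identity.} These results are special cases of Theorem~\ref{thm:general}, which assumes no symmetry or orthocentricity and takes the place of the Poincar\'e relation.
\item \emph{Simplicial density.} By a separate argument, the simplicial density is strictly monotone along the whole family of regular spherical, Euclidean, and hyperbolic simplices (Theorem~\ref{thm:density}).
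\end{itemize}

\subsection{Volumes of regular polytopes and their truncations}
Fix $d\geq2$. In the Klein model, a Borel subset $A$ of the closed unit ball $\bar{\mathbb B}^d$ has volume
\[
\Vol_d(A)=\int_A(1-\|x\|^2)^{-(d+1)/2}\dd x .
\]
The \emph{truncation} of a polytope $P\subseteq\R^d$ is
\[
P^{\tr}:=P\cap P^\circ=\{x\in P:\langle x,v\rangle\leq1\text{ for every vertex $v$ of }P\}.
\]
It always lies in $\bar{\mathbb B}^d$, and it equals $P$ if $P\subseteq\bar{\mathbb B}^d$. Otherwise, each vertex outside the ball is cut off along its polar hyperplane. Throughout, $\xi$ is a standard normal random variable, and
\[
\Phi(z)=\frac12+\frac1{\sqrt{2\pi}}\int_0^z\eee^{-t^2/2}\dd t\quad(z\in\mathbb C),
\qquad
\omega_{d+1}=\frac{2\pi^{(d+1)/2}}{\Gamma((d+1)/2)}.
\]

For $0<\mu<d+1$, let $\Delta^d_\mu$ be the truncation of a regular simplex with center $0$ and Euclidean circumradius $\sqrt{d\mu/(d+1-\mu)}$. For $\mu>0$, let $\Diamond^d_\mu$ be the truncation of $\conv(\pm\sqrt\mu\,e_1,\ldots,\pm\sqrt\mu\,e_d)$. The parameter has the following meaning.
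\begin{itemize}
\item For $\mu<1$ we get the regular polytopes of edge length $\ell$, where $\mu=1-1/\cosh\ell$. For $\mu=1$ we get the ideal ones.
\item For $1<\mu<2$ we get the truncated hyperideal polytopes in the usual sense~\cite{BB}.
\item For an integer $\mu=k\leq d$, the polytope $\Delta^d_k$ is an ideal hypersimplex. Similarly, $\Diamond^d_k$ is the ideal polytope whose vertices have $k$ coordinates $\pm1/\sqrt k$ and all other coordinates $0$.
\item For $\mu\geq d$, the polytope $\Diamond^d_\mu$ is the cube $[-1/\sqrt\mu,1/\sqrt\mu]^d$. For $\mu<d$, it is the truncation of this cube.
\end{itemize}
Define
\begin{equation}\label{eq:psi}
\psi_{n,\mu}(t):=\eee^{(n-\mu)t^2/2}\sum_{\substack{0\leq k\leq n\\k<\mu}}(-1)^k\binom nk\,
\E\bigg[\Phi\Big(\frac{\ii\xi}{\sqrt\mu}\Big)^k\bigg]\,\Phi(t)^{n-k},\qquad t\in\mathbb C.
\end{equation}
The expectations are real. The sum equals $\Phi(t)^n$ for $\mu\leq1$, and it equals $\Phi(t)^n-\frac n2\Phi(t)^{n-1}$ for $1<\mu\leq2$.

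\begin{theorem}[Volumes of regular simplices and crosspolytopes]\label{thm:regular}
Let $d\geq2$ be any integer.
\begin{itemize}
\item[(a)] For every $\mu\in(0,d+1)$,
\[
\Vol_d(\Delta^d_\mu)=\omega_{d+1}\sqrt{\frac{2(d+1-\mu)}\pi}
\int_0^\infty\Big(\Re\big[\ii^{-d}\psi_{d+1,\mu}(\ii y)\big]-\sin\tfrac{\pi d}2\;\psi_{d+1,\mu}(-y)\Big)\dd y.
\]
\item[(b)] For every $\mu>0$,
\[
\Vol_d(\Diamond^d_\mu)=\frac{2^d\omega_{d+1}}\pi\bigg[\frac\pi2\cos\tfrac{\pi d}2\;\psi_{d,\mu}(0)
-\int_0^\infty\Big(\Im\big[\ii^{-d}\psi_{d,\mu}(\ii y)\big]+\sin\tfrac{\pi d}2\;\psi_{d,\mu}(-y)\Big)\frac{\dd y}y\bigg].
\]
\end{itemize}
Both integrals converge absolutely.
\end{theorem}

For even $d$ and $\mu\leq1$, these are the formulas of~\cite{KS}. In odd dimensions a second term appears, in which $\Phi$ has a real argument.

\begin{example}[Ideal polytopes in odd dimension]
For odd $d\geq3$, the volume of the ideal regular simplex is
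\[
(-1)^{(d+1)/2}\,\omega_{d+1}\sqrt{\frac2\pi}\int_0^\infty\bigg(\Phi\Big(-\frac y{\sqrt d}\Big)^{d+1}\eee^{y^2/2}
-\Im\Big[\Phi\Big(\frac{\ii y}{\sqrt d}\Big)^{d+1}\Big]\eee^{-y^2/2}\bigg)\dd y,
\]
and that of the ideal regular crosspolytope is displayed in the abstract. For $d=3$, rough quadrature gives $1.01$ for the tetrahedron, while part~(b) with $\mu=1,2,3$ gives $3.66$, $12.0$ and $5.07$. These values agree with the known volumes of the ideal tetrahedron, octahedron, cuboctahedron, and cube.
\end{example}

\begin{remark}[Related literature]
Apart from~\cite{KS}, the closest result is \cite[Theorem~3.6]{KSvol}. It treats acute orthocentric simplices contained in $\bar{\mathbb B}^d$ in every dimension, by a conditionally convergent oscillatory integral. For these simplices, the new feature of our formula is absolute convergence in odd dimensions. We borrow from~\cite{KSvol} the use of the direction $\eee^{-\ii\pi/4}$. Separating variables by an auxiliary Gaussian integral is the method of Daniels and Rogers~\cite{Rogers}; Schange~\cite{Schange} has extended it to spherical simplices whose Gram matrix is a low-rank perturbation of the identity.

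Cubes and boxes inside $\bar{\mathbb B}^d$ have simpler formulas than the one given here \cite{MarshallCube,KS}. Milnor~\cite{Milnor} gave a series for the ideal regular simplex, and volumes of orthoschemes can be written in terms of multiple polylogarithms~\cite{Rudenko}. Ushijima~\cite{Ushijima} showed that the volume formula for tetrahedra persists for truncated tetrahedra; see also~\cite{ChoKim}. Truncated regular simplices of arbitrary dimension enter Miyamoto's volume bound~\cite{Miyamoto}. We know of no earlier formulas of the present kind for obtuse orthocentric simplices, for rectangular simplices or crosspolytopes of arbitrary odd dimension, or for the truncated polytopes.
\end{remark}

\subsection{The simplicial density}
Consider a regular $d$-simplex of edge length $2r$ in curvature $1$, $0$, or $-1$. Put $C=\cos2r$, $C=1$, or $C=\cosh2r$, respectively, so that $C$ ranges over $(-1/d,\infty)$. Let $\varrho_d(C)$ be the fraction of the volume of the simplex that is covered by the balls of radius $r$ around its vertices. This is the upper bound of Rogers~\cite{Rogers} and B\"or\"oczky~\cite{Boroczky} for the density of packings by balls of radius $r$. In the hyperbolic case it can be evaluated from the vertex angle in \cite[Theorem~1.1]{KS} and the volume in Theorem~\ref{thm:regular}.

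\begin{theorem}[Monotonicity of the simplicial density]\label{thm:density}
For every $d\geq2$, the function $\varrho_d$ is strictly increasing on $(-1/d,\infty)$. Thus, the simplicial bound increases with $r$ in hyperbolic space and decreases with $r$ on the sphere.
\end{theorem}

\begin{remark}[Related literature]
The case $d=2$ is classical. Hyperbolic monotonicity was proved for $d=3$ by B\"or\"oczky and Florian~\cite{BF} and for sufficiently large $d$ by Marshall~\cite{MarshallPacking}. Spherical monotonicity for $d=3$ is due to Florian~\cite{Florian}. We know of no earlier proof covering all dimensions.
\end{remark}

\section{Background}
\subsection{Klein model and cones}
On $\R^{d+1}$, let $q(x,y)=x_0y_0-x_1y_1-\cdots-x_dy_d$ and $q(x)=q(x,x)$. Orthogonal complements and projections refer to $q$. Linear and bilinear forms are extended complex-linearly to $\mathbb C^{d+1}$. Each subspace on which $q$ is nondegenerate carries the Lebesgue measure induced by $q$. For a cone $A$ in such a subspace of dimension $m$, and for $\theta\in\mathbb C$, we write
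\[
\int_{\theta A}f(x)\dd x:=\theta^m\int_Af(\theta x)\dd x .
\]
For $m=0$ this means $f(0)$. If $A\subseteq\bar{\mathbb B}^d$ is a polytope, the substitution $x=t(1,y)$ gives
\begin{equation}\label{eq:conevol}
\int_{\pos(\{1\}\times A)}\eee^{-q(x)/2}\dd x=\frac{(2\pi)^{(d+1)/2}}{\omega_{d+1}}\Vol_d(A).
\end{equation}

\begin{lemma}[Integrability at ideal vertices]\label{lem:integrable}
Let $Q\subseteq\{q\geq0,\ x_0>0\}$ be a polytope of dimension $m\geq1$ whose affine hull misses $0$. Then $q^{-a}$ is integrable on $Q$ for $0\leq a<m$.
\end{lemma}
\begin{proof}
Distinct vertices $w_i,w_j$ of $Q$ are not proportional, so $q(w_i,w_j)>0$ by the Cauchy--Schwarz inequality. Hence there are $c,c'>0$ such that every convex combination $w=\sum\lambda_iw_i$ satisfies
\[
q(w)\geq c\Big(1-\sum_i\lambda_i^2\Big)\geq c\big(1-\max_i\lambda_i\big)\geq c'\min_i\|w-w_i\|.\qedhere
\]
\end{proof}

\subsection{Admissible polytopes and the Zariski decomposition}\label{sec:zariski}
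We call a full-dimensional polytope $P\subseteq\R^d$ \emph{admissible} if $\langle v,w\rangle\leq1$ for any two distinct vertices $v,w$. Every full-dimensional polytope in $\bar{\mathbb B}^d$ is admissible.

Let $P$ be admissible, and let $V$ consist of one positive multiple of $(1,v)$ for each vertex $v$. Then
\begin{equation}\label{eq:adm}
q(v,w)\geq0\qquad\text{for distinct }v,w\in V.
\end{equation}
The cones over $P$ and $P^{\tr}$ are
\[
K:=\pos V,\qquad T:=\{x\in K:q(x,v)\geq0\text{ for all }v\in V\}.
\]
Let $\cN$ be the family of all $G\subseteq V$, including $G=\varnothing$, for which $\Sigma_G:=(-q(v,w))_{v,w\in G}$ is positive definite. Such a set is linearly independent, has at most $d$ elements, and satisfies $\R^{d+1}=\lin G\oplus G^\perp$.

The matrix $\Sigma_G^{-1}$ has nonnegative entries. Indeed, by~\eqref{eq:adm}, for large $t$ we have $\Sigma_G=t(I-A)$, where $A$ has nonnegative entries and norm less than $1$. Let $K_G$ be the projection of $K$ onto $G^\perp$. The projection of $v\in V\setminus G$ is $v+\sum_{g\in G}a_gg$ with $a=\Sigma_G^{-1}(q(v,g))_{g\in G}\geq0$. Consequently,
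\begin{equation}\label{eq:KG}
K_G\subseteq K.
\end{equation}

For $G=\varnothing$, the next lemma is the linear algebra behind Zariski's decomposition of divisors on a surface~\cite{Zariski}. The existence proof follows Bauer~\cite{Bauer}.

\begin{lemma}[Zariski decomposition]\label{lem:zariski}
Let $G\in\cN$. Every $x\in K+\lin G$ has a unique representation
\[
x=p+\sum_{v\in F}c_vv,\qquad G\subseteq F\in\cN,\quad p\in T\cap F^\perp,
\]
with real coefficients such that $c_v>0$ for $v\in F\setminus G$.
\end{lemma}
\begin{proof}
Suppose first that $G=\varnothing$, and write $x=\sum_{v\in V}x_vv$ with $x_v\geq0$. The set of $c\in\prod_v[0,x_v]$ for which $p:=x-\sum c_vv$ lies in $T$ is compact and contains $(x_v)$. Choose $c$ in this set with minimal sum, and let $F$ be its support.

If $q(p,v)>0$ for some $v\in F$, then by~\eqref{eq:adm} we could decrease $c_v$. Hence $p\in F^\perp$. If $F\notin\cN$, the largest eigenvalue of $(q(v,w))_{v,w\in F}$ is nonnegative, and by the Perron--Frobenius theorem it has an eigenvector $a\geq0$. Then $\sum a_vv\in T$, so we could subtract a small multiple of $a$ from $c$. Hence $F\in\cN$.

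Given a second representation $(p',c')$, put $A=\sum(c_v-c'_v)_+v$ and $A'=\sum(c'_v-c_v)_+v$. Then $p+A=p'+A'$ and $q(A,p)=0$, so that $q(A)=q(A,p')+q(A,A')\geq0$. Since $A$ is a combination of elements of $F\in\cN$, its coefficients vanish. By symmetry, $c=c'$.

For general $G$, put $e=\sum_{g\in G}a_gg$ with $a=\Sigma_G^{-1}(1,\ldots,1)^{\mathsf T}$. Then $a_g>0$ and $q(e,g)=-1$ for $g\in G$. For large $t$, we have $x+te\in K$ and $q(x+te,g)<0$ for all $g\in G$. By~\eqref{eq:adm}, the set $F$ belonging to $x+te$ must contain $G$. Subtracting $te$ proves existence. Adding $te$, with $t$ large, to two representations proves uniqueness.
\end{proof}

\subsection{Orthant probabilities}
For $G\in\cN$, let $(X_v)_{v\in G}$ be a centered Gaussian vector with covariance matrix $\Sigma_G$, and put
\[
\gamma_G:=\P[X_v\geq0\text{ for all }v\in G],\qquad\gamma_\varnothing:=1.
\]
This is the external angle of $\pos G$ at its apex in the Euclidean space $(\lin G,-q)$. We use two known facts. First, internal angles and signed external angles are mutually inverse in the incidence algebra of the face lattice of a cone (McMullen~\cite{McMullen}). For $\varnothing\neq F\in\cN$ and a standard Gaussian vector $Z$ in $(\lin F,-q)$, this gives
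\begin{equation}\label{eq:mcmullen}
\sum_{G\subseteq F}(-1)^{|G|}\gamma_G\,\P[Z\in\lin G+\pos F]=0.
\end{equation}
Second, let $\tau_1,\ldots,\tau_k>0$ satisfy $\sum\tau_j^2<1$, and let $X$ be a centered Gaussian vector with covariances $\delta_{ij}/\tau_j^2-1$. Then, by \cite[Theorem~7.5]{KSangles},
\begin{equation}\label{eq:orthant}
\P[X_1\geq0,\ldots,X_k\geq0]=\E\prod_{j=1}^k\Phi(\ii\tau_j\xi).
\end{equation}

\subsection{A contour integral}
Put $\eta:=\eee^{-\ii\pi/4}$ and $\Omega:=\{z\in\mathbb C:\Re(\eta z)>0\}$. This half-plane contains the closed first quadrant without $0$, and it is invariant under translation by $\eta\R$.

For $\varepsilon>0$, let $\mathcal C_\varepsilon$ be the contour that runs from $+\infty$ to $\varepsilon$ along the real axis, then to $\ii\varepsilon$ along a quarter circle, and then to $\ii\infty$ along the imaginary axis. For $f$ holomorphic on $\Omega$, put
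\[
\|f\|_\varepsilon:=\int_{\mathcal C_\varepsilon}\big|\Im(f(z)\dd z)\big|,
\qquad
\cI[f]:=\int_{\mathcal C_\varepsilon}\Im(f(z)\dd z).
\]
Whenever we write $\cI[f]$, we also assert that $\|f\|_\varepsilon<\infty$. By Cauchy's theorem, $\cI[f]$ does not depend on $\varepsilon$. The imaginary part is taken inside the integral because $\Re f$ may grow rapidly along the real axis. If $f$ is entire, letting $\varepsilon\downarrow0$ gives
\begin{equation}\label{eq:realform}
\cI[f]=\int_0^\infty\big(\Re f(\ii y)-\Im f(y)\big)\dd y,
\qquad
\cI\Big[\frac{f(z)}z\Big]=\frac\pi2\Re f(0)+\int_0^\infty\Im\big(f(\ii y)-f(y)\big)\frac{\dd y}y,
\end{equation}
provided the respective left-hand side exists.

For $\mu\in\R$ and $z\in\Omega$, we have
\begin{equation}\label{eq:M}
M_\mu(z):=\int_0^{\eta\infty}\eee^{-zt+\mu t^2/2}\dd t=
\begin{cases}
-\ii\sqrt{2\pi/\mu}\;\eee^{-z^2/(2\mu)}\,\Phi(\ii z/\sqrt\mu),&\mu>0,\\
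1/z,&\mu=0,\\
\sqrt{2\pi/|\mu|}\;\eee^{z^2/(2|\mu|)}\,\Phi(-z/\sqrt{|\mu|}),&\mu<0.
\end{cases}
\end{equation}
The integral converges absolutely because $t^2$ is purely imaginary. To evaluate it, take $z$ in the open first quadrant, so that $\eee^{-zt}$ decays exponentially for $t$ in the closed fourth quadrant. The ray of integration can then be rotated to $-\ii\R_+$ if $\mu>0$, and to $\R_+$ if $\mu\leq0$. The result extends to $\Omega$ by the identity theorem. The same rotations are valid with an extra factor $t^m$.

\section{Volumes of admissible polytopes}
\subsection{Setting}
Let $P$ be admissible, and keep the notation of Section~\ref{sec:zariski}. Choose any linear form $L$ that is positive on $K\setminus\{0\}$. Put $B(x):=L(x)^2-q(x)$ and
\[
\Theta(x;z):=\exp\Big(\frac{(z-L(x))^2-q(x)}2\Big)=\exp\Big(\frac{z^2}2-zL(x)+\frac{B(x)}2\Big).
\]
For $G\in\cN$, define
\[
\Theta_G(x;z):=\int_{-\ii\lin G}\Theta(x+y;z)\dd y,
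\qquad
J_G(z):=\int_{\eta K_G}\Theta_G(x;z)\dd x,\quad z\in\Omega.
\]
The first integral converges since $B$ is positive definite on $\lin G$. It is entire in $x$ and invariant under translation by $\ii\lin G$, and hence by the whole complex span of $G$. For $x$ in the complex span of $G^\perp$, evaluating the Gaussian integral gives
\begin{equation}\label{eq:ThetaG}
\Theta_G(x;z)=(-\ii\sqrt{2\pi})^{|G|}\sqrt{c_G}\,\exp\Big(\frac{c_G(z-L(x))^2-q(x)}2\Big),
\end{equation}
where $c_G=1/(1+\lambda_G^2)$ and $\lambda_G$ is the norm of $L$ on $(\lin G,-q)$. For fixed $z$ and real $x\in G^\perp$, the modulus of $\Theta_G(\eta x;z)$ is therefore a constant multiple of $\exp(-c_GL(x)\Re(\eta z))$. By~\eqref{eq:KG}, the integral $J_G$ converges absolutely and is holomorphic on $\Omega$.

\begin{theorem}[Volume of an admissible polytope]\label{thm:general}
For every $d\geq2$, every admissible polytope $P\subseteq\R^d$, and every choice of $L$,
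\[
\Vol_d(P^{\tr})=\frac{2\,\omega_{d+1}}{(2\pi)^{d/2+1}}\;\cI\bigg[\sum_{G\in\cN}(-1)^{|G|}\gamma_GJ_G\bigg].
\]
\end{theorem}

If $P\subseteq\bar{\mathbb B}^d$, the sum has the single term $J_\varnothing$. For a general polytope, the functions $J_G$ are still multiple integrals. They become explicit when $L$ can be chosen so that $B$ is diagonal in the generators of $K$. It is important for this purpose that $B$ may have any signature.

\subsection{An inversion formula}
We first treat a single ray. For an integer $m\geq0$ and for $\delta>0$, put
\[
f_{m,\delta}(z):=\int_0^{\eta\infty}t^m\,\eee^{(z-t)^2/2-\delta t^2/2}\dd t=(-1)^m\eee^{z^2/2}M^{(m)}_{1-\delta}(z),\qquad z\in\Omega.
\]

\begin{lemma}[Inversion formula]\label{lem:inversion}
For all $m\geq0$, $j\geq1$ and $\delta>0$,
\begin{align}
\|f_{m,\delta}\|_\varepsilon&\leq A\,(1+\delta^{-(m+1)/2}),&
\cI[f_{m,\delta}]&=\sqrt{\frac\pi2}\int_0^\infty t^m\eee^{-\delta t^2/2}\dd t,\label{eq:inv0}\\
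\|f^{(j)}_{m,\delta}\|_\varepsilon&\leq A\,(1+\delta^{-m/2}),&
\cI[f^{(j)}_{m,\delta}]&=0.\label{eq:inv1}
\end{align}
The constant $A$ does not depend on $\delta$ and is uniform for $\varepsilon$ in compact subsets of $(0,\infty)$.
\end{lemma}
\begin{proof}
Write $\mu=1-\delta$ and $f_m=f_{m,\delta}$. We have $|M_\mu^{(r)}(z)|\leq r!\,(\Re(\eta z))^{-r-1}$. Thus, on the nonreal part of $\mathcal C_\varepsilon$, every derivative of $f_m$ is bounded by a polynomial in $|z|$ times $|\eee^{z^2/2}|$, uniformly in $\delta$.

On the positive real axis, \eqref{eq:M} shows that $\Im f_m=0$ if $\mu\leq0$. If $0<\mu<1$, then $\Re\Phi(\ii y)=1/2$ gives
\[
\Im f_m(y)=-\sqrt{\pi/2}\;\mu^{-(m+1)/2}\,\mathrm{He}_m(y/\sqrt\mu)\,\eee^{-\delta y^2/(2\mu)},
\]
where $\mathrm{He}_m$ is the Hermite polynomial. For $\mu\leq1/2$ and $y\geq\varepsilon$, the exponential is at most $\eee^{-\varepsilon^2/(8\mu)}\eee^{-y^2/4}$. This absorbs all powers of $1/\mu$, so each derivative of $\Im f_m$ is bounded in $L^1[\varepsilon,\infty)$, uniformly in $\mu$. For $\mu\geq1/2$, we have $\Im f_m(y)=\delta^{-m/2}g(\sqrt\delta\,y)$, where $g(x)$ is $\eee^{-x^2/(2\mu)}$ times a polynomial of degree $m$ with bounded coefficients. Hence the $j$th derivative has $L^1$ norm $O(\delta^{(j-m-1)/2})$ for every $j\geq0$. This proves both bounds.

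The same estimates show that $\Im f_m^{(j-1)}$ tends to $0$ at both ends of $\mathcal C_\varepsilon$. Hence $\cI[f_m^{(j)}]=0$ for $j\geq1$.

It remains to compute $\cI[f_m]$. If $\mu\neq0$, then $f_0$ is entire, and~\eqref{eq:M} gives
\[
\Re f_0(\ii y)-\Im f_0(y)=\sqrt{\pi/(2|\mu|)}\;\eee^{-\delta y^2/(2|\mu|)}.
\]
If $\mu=0$, then $f_0(z)=\eee^{z^2/2}/z$. In both cases, \eqref{eq:realform} yields $\cI[f_0]=\pi/(2\sqrt\delta)$. Integration by parts in $t$ gives
\[
\delta f_1=\eee^{z^2/2}-f_0',\qquad\delta f_{m+1}=mf_{m-1}-f_m'\quad(m\geq1).
\]
Therefore $\cI[f_1]=\sqrt{\pi/2}/\delta$ and $\delta\,\cI[f_{m+1}]=m\,\cI[f_{m-1}]$. The values claimed in~\eqref{eq:inv0} satisfy the same recursion and the same initial conditions.
\end{proof}

\subsection{Proof of the volume formula}
\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{Step 1: Regrouping the sum.}
Put $T_F:=T\cap F^\perp$, regarded as a cone in $F^\perp$. For $G\subseteq F\in\cN$, let $A_{G,F}\subseteq G^\perp\cap\lin F$ be the projection of $\pos F$ onto $G^\perp$. By Lemma~\ref{lem:zariski}, the cones $T_F+A_{G,F}$ with $F\supseteq G$ partition $K_G$ up to null sets. Since $\Theta(p+x;z)=\eee^{-q(p)/2}\Theta(x;z-L(p))$ whenever $q(p,x)=0$, we obtain
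\[
J_G(z)=\sum_{F\supseteq G}\int_{\eta T_F}\eee^{-q(p)/2}\,h_{G,F}(z-L(p))\dd p,
\qquad
h_{G,F}(\zeta):=\int_{\eta A_{G,F}}\Theta_G(x;\zeta)\dd x.
\]
Here $z-L(p)\in\Omega$. On $A_{G,F}\setminus\{0\}$ we have $L>0$, by~\eqref{eq:KG}, and $c_GL^2-q>0$. In view of~\eqref{eq:ThetaG}, each ray in $h_{G,F}$ can therefore be rotated from $\eta$ to $-\ii$, as in the case $\mu>0$ of~\eqref{eq:M}. Thus $h_{G,F}(\zeta)$ is the integral of $\Theta(\,\cdot\,;\zeta)$ over $-\ii(\lin G+\pos F)$. Summing over $G$ gives
\[
\sum_{G\in\cN}(-1)^{|G|}\gamma_GJ_G=\sum_{F\in\cN}R_F,
\qquad
R_F(z):=\int_{\eta T_F}\eee^{-q(p)/2}\,h_F(z-L(p))\dd p,
\]
where, with $k=|F|$ and $|x|^2:=-q(x)$ on $\lin F$,
\[
h_F(\zeta):=(-\ii)^k\int_{\lin F}\phi_F(x)\,\eee^{(\zeta+\ii L(x))^2/2-|x|^2/2}\dd x,
\qquad
\phi_F:=\sum_{G\subseteq F}(-1)^{|G|}\gamma_G\mathbf 1_{\lin G+\pos F}.
\]
We may discard those $F$ for which $T_F$ is a null set in $F^\perp$. For the others, $Q_F:=T_F\cap\{L=1\}$ is a polytope of dimension $m=d-k$. We normalize its Lebesgue measure so that $\mathrm dp=t^m\dd t\dd w$ for $p=tw$ with $w\in Q_F$.

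\medskip\noindent
\emph{Step 2: The term $F=\varnothing$.}
Here $h_\varnothing(\zeta)=\eee^{\zeta^2/2}$, so $R_\varnothing=\int_{Q_\varnothing}f_{d,q(w)}\dd w$. Since $(d+1)/2<d$, Lemma~\ref{lem:integrable} and~\eqref{eq:inv0} allow us to apply Fubini's theorem. Together with~\eqref{eq:conevol}, this gives
\[
\cI[R_\varnothing]=\sqrt{\frac\pi2}\int_T\eee^{-q(p)/2}\dd p=\frac{(2\pi)^{d/2+1}}{2\,\omega_{d+1}}\Vol_d(P^{\tr}).
\]
It remains to show that $\cI[R_F]=0$ for $F\neq\varnothing$.

\medskip\noindent
\emph{Step 3: The kernel $h_F$ for $F\neq\varnothing$.}
For $x=\sum_{v\in F}x_vv$ and a centered Gaussian vector $X$ with covariance matrix $\Sigma_F$, we have
\[
\phi_F(x)=\E\prod_{v\in F}\big(\mathbf 1_{\{x_v\geq0\}}-\mathbf 1_{\{X_v\geq0\}}\big).
\]
Since $-X$ has the same law as $X$, it follows that $\phi_F(-x)=(-1)^k\phi_F(x)$ almost everywhere. Moreover, $\int\phi_F(x)\eee^{-|x|^2/2}\dd x=0$ by~\eqref{eq:mcmullen}. We may therefore subtract $\eee^{\zeta^2/2}$ from $\eee^{(\zeta+\ii L(x))^2/2}$ in the definition of $h_F$. This shows that $h_F=H'$, where
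\[
H(\zeta)=(-\ii)^{k-1}\int_0^1\int_{\lin F}\phi_F(x)L(x)\,\eee^{(\zeta+\ii sL(x))^2/2-|x|^2/2}\dd x\dd s.
\]
Pass to polar coordinates $x=ru$, and average the contributions of $u$ and $-u$. With $\lambda=sL(u)$, the parity of $\phi_F$ yields
\[
H(\zeta)=(-1)^{k-1}\int_0^1\int_{|u|=1}\frac{\phi_F(u)L(u)}{(1+\lambda^2)^{(k+1)/2}}\;\eee^{\zeta^2/2}D^{(k)}\Big(\frac{\lambda\zeta}{\sqrt{1+\lambda^2}}\Big)\dd u\dd s,
\]
where
\[
D(w):=\int_0^\infty\sin(wr)\,\eee^{-r^2/2}\dd r=\int_0^1w\,\eee^{-(1-a^2)w^2/2}\dd a.
\]
By the last expression, $H$ is an integral over $(s,u,a)$ of functions $p(\zeta)\eee^{c\zeta^2/2}$. Here $p$ is a \emph{real} polynomial of degree at most $k+1$ with bounded coefficients, and
\[
c=1-\frac{(1-a^2)\lambda^2}{1+\lambda^2}\in[c_F,1].
\]
Each such function is a linear combination of the derivatives of $\eee^{c\zeta^2/2}$ of orders $0,\ldots,k+1$, with bounded real coefficients. Hence there are finite real signed measures $\nu_j$ on $[c_F,1]$ such that
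\begin{equation}\label{eq:mixture}
h_F(\zeta)=\sum_{j=1}^{k+2}\int\frac{\partial^j}{\partial\zeta^j}\eee^{c\zeta^2/2}\,\nu_j(\mathrm dc).
\end{equation}

\medskip\noindent
\emph{Step 4: Conclusion.}
Inserting~\eqref{eq:mixture} into $R_F$ and rescaling $t$ gives
\[
R_F(z)=\sum_{j=1}^{k+2}\int_{Q_F}\int c^{(j-m-1)/2}\,f^{(j)}_{m,\,q(w)/c}(\sqrt c\,z)\,\nu_j(\mathrm dc)\dd w.
\]
If $m\geq1$, then $q^{-m/2}$ is integrable on $Q_F$ by Lemma~\ref{lem:integrable}. If $m=0$, then $Q_F$ is a point of the line $F^\perp$, on which $q$ is positive definite. In both cases, \eqref{eq:inv1} and Fubini's theorem give $\|R_F\|_\varepsilon<\infty$ and $\cI[R_F]=0$.
\end{proof}

\section{Volumes of orthocentric simplices}
\subsection{Setting}
Let $P\subseteq\R^d$ be a $d$-simplex whose distinct vertices have scalar products strictly less than $1$. This holds for every simplex in $\bar{\mathbb B}^d$. Write $V=\{v_0,\ldots,v_d\}$, and define $u_j$ by $q(u_j,v_i)=\delta_{ij}$. Then $u_j$ is the pole of the facet opposite $v_j$, so the altitude from $v_j$ is represented by the plane $\lin(v_j,u_j)$. We call $P$ \emph{orthocentric} if these planes contain a common vector $o\neq0$. The sign of $q(o)$ is arbitrary.

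\begin{lemma}[Gram matrices of orthocentric simplices]\label{lem:ortho}
The simplex $P$ is orthocentric if and only if, after multiplying the $v_j$ by positive numbers,
\begin{equation}\label{eq:gram}
q(v_i,v_j)=1-\mu_j\delta_{ij},\qquad0\leq i,j\leq d,
\end{equation}
for some real $\mu_0,\ldots,\mu_d$. At most one of the $\mu_j$ is nonpositive.
\end{lemma}
\begin{proof}
If~\eqref{eq:gram} holds, then $o:=\sum_iu_i$ equals $v_j+\mu_ju_j$ for every $j$.

Conversely, let $o=a_jv_j+b_ju_j$ for all $j$, and put $c_i=q(o,v_i)$. Then $c_i=a_jq(v_i,v_j)$ for $i\neq j$. Since $q(v_i,v_j)>0$ and $d\geq2$, all the numbers $a_j$ and $c_i$ have the same sign. This sign is not zero because $o\neq0$, and we may take it to be positive. By the symmetry of $q$, the product $\lambda=a_ic_i$ does not depend on $i$. Thus $q(v_i,v_j)=c_ic_j/\lambda$ for $i\neq j$, and multiplying $v_i$ by $\sqrt\lambda/c_i$ gives~\eqref{eq:gram}.

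Finally, if $\mu_i,\mu_j\leq0$ with $i\neq j$, then $q$ is positive semidefinite on $\lin(v_i,v_j)$. This is impossible for a form of signature $(1,d)$.
\end{proof}

We label the vertices so that $\mu_1,\ldots,\mu_d>0$. The orthocenter $o$ equals $v_0$ if $\mu_0=0$, and it is proportional to $\sum_jv_j/\mu_j$ otherwise. Accordingly, $P$ is \emph{acute}, \emph{rectangular}, or \emph{obtuse} as $\mu_0$ is positive, zero, or negative.

\subsection{The volume formula}
For a finite family $\tau=(\tau_j)_{j\in S}$ of positive numbers with $s=\sum_{j\in S}\tau_j^2$, put
\begin{equation}\label{eq:Psi}
\Psi_\tau(t):=\eee^{(s-1)t^2/2}\sum_{\substack{G\subseteq S\\\sum_{j\in G}\tau_j^2<1}}(-1)^{|G|}\,\E\bigg[\prod_{j\in G}\Phi(\ii\tau_j\xi)\bigg]\prod_{j\in S\setminus G}\Phi(\tau_jt).
\end{equation}

\begin{theorem}[Volumes of orthocentric simplices]\label{thm:simplex}
Let $d\geq2$, and let $P$ be an orthocentric simplex satisfying~\eqref{eq:gram}. Put $S=\{j:\mu_j>0\}$, $\tau_j=1/\sqrt{\mu_j}$ for $j\in S$, and $s=\sum_{j\in S}\tau_j^2$.
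\begin{itemize}
\item[(a)] If $P$ is acute, then
\[
\Vol_d(P^{\tr})=\omega_{d+1}\sqrt{\frac{2(s-1)}\pi}\int_0^\infty\Big(\Re\big[\ii^{-d}\Psi_\tau(\ii y)\big]-\sin\tfrac{\pi d}2\;\Psi_\tau(-y)\Big)\dd y.
\]
\item[(b)] If $P$ is rectangular or obtuse, then, with $M_{\mu_0}$ as in~\eqref{eq:M},
\[
\Vol_d(P^{\tr})=\frac{\omega_{d+1}}\pi\sqrt{1+\mu_0(s-1)}\;\;\cI\Big[\ii^{-d}M_{\mu_0}(z)\,\Psi_\tau(\ii z)\Big].
\]
\end{itemize}
The integrals converge absolutely. If $P\subseteq\bar{\mathbb B}^d$, only $G=\varnothing$ contributes to~\eqref{eq:Psi}.
\end{theorem}
By~\eqref{eq:realform}, the contour integral in~(b) can also be written in terms of a real integral over $(0,\infty)$.

\begin{proof}
Apply Theorem~\ref{thm:general} with $L(\sum x_jv_j)=\sum x_j$. Then $B(\sum x_jv_j)=\sum\mu_jx_j^2$. We identify subsets of $V$ with sets of indices. The matrix $\Sigma_G=(\mu_j\delta_{ij}-1)_{i,j\in G}$ is positive definite exactly when $G\subseteq S$ and $\sum_{j\in G}\tau_j^2<1$. In that case, $\gamma_G$ is the expectation in~\eqref{eq:Psi}, by~\eqref{eq:orthant}.

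Put $W=|\det(v_0,\ldots,v_d)|$. Taking determinants in~\eqref{eq:gram} gives
\[
W^2=\mu_0\cdots\mu_d\,(s-1)\quad\text{in case (a)},\qquad
W^2=\mu_1\cdots\mu_d\,\big(1+\mu_0(s-1)\big)\quad\text{in case (b)}.
\]
Since $\Theta_G$ is invariant under the complex span of $G$, we may parametrize $K_G$ by $\pos(v_j:j\notin G)$ in the definition of $J_G$. In the coordinates $x_j$, the integrand factorizes, and we obtain
\[
J_G(z)=W\eee^{z^2/2}\prod_{j\in G}N_j(z)\prod_{j\notin G}M_{\mu_j}(z),
\qquad
N_j(z):=\int_{-\ii\R}\eee^{-zt+\mu_jt^2/2}\dd t=-\ii\sqrt{2\pi}\,\tau_j\eee^{-\tau_j^2z^2/2}.
\]
By~\eqref{eq:M}, $M_{\mu_j}(z)=N_j(z)\Phi(\ii\tau_jz)$ for $j\in S$. Hence
\[
\sum_{G\in\cN}(-1)^{|G|}\gamma_GJ_G(z)=W(-\ii\sqrt{2\pi})^{|S|}\,\Psi_\tau(\ii z)\prod_{j\in S}\tau_j\prod_{j\notin S}M_{\mu_j}(z).
\]
Theorem~\ref{thm:general} now gives~(b). In case~(a) it gives $\omega_{d+1}\sqrt{2(s-1)/\pi}\;\cI[\ii^{-d-1}\Psi_\tau(\ii z)]$, and the first identity in~\eqref{eq:realform} completes the computation. Finally, if $P\subseteq\bar{\mathbb B}^d$, then all $\mu_j\leq1$, so $\tau_j\geq1$ for $j\in S$.
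\end{proof}

\subsection{Example: Volumes of regular simplices}
\begin{proof}[Proof of Theorem~\ref{thm:regular}(a)]
Distinct vertices of a centered regular simplex of circumradius $R$ have scalar product $-R^2/d$. After dividing the vectors $(1,v)$ by $\sqrt{1+R^2/d}$, we obtain~\eqref{eq:gram} with all $\mu_j$ equal to $(d+1)R^2/(d+R^2)$. For $R^2=d\mu/(d+1-\mu)$, this number is $\mu$. Hence $s-1=(d+1-\mu)/\mu$ and $\Psi_\tau(\sqrt\mu\,t)=\psi_{d+1,\mu}(t)$. Now replace $y$ by $\sqrt\mu\,y$ in Theorem~\ref{thm:simplex}(a).
\end{proof}

\section{Volumes of asymmetric crosspolytopes}
\subsection{The volume formula}
For arbitrary $\tau_1^\pm,\ldots,\tau_d^\pm>0$, consider the mutually polar polytopes
\[
P=\conv\Big\{\frac{e_j}{\tau_j^+},\,-\frac{e_j}{\tau_j^-}:j=1,\ldots,d\Big\},
\qquad
P^\circ=\prod_{j=1}^d[-\tau_j^-,\tau_j^+].
\]
They have the same truncation $P\cap P^\circ$. For $\sigma\in\{+,-\}^d$, write $\tau^\sigma=(\tau_1^{\sigma_1},\ldots,\tau_d^{\sigma_d})$.

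\begin{theorem}[Volumes of crosspolytopes and truncated boxes]\label{thm:cross}
For every $d\geq2$ and all $\tau_j^\pm>0$, put $\Psi=\sum_\sigma\Psi_{\tau^\sigma}$. Then
\[
\Vol_d(P\cap P^\circ)=\frac{\omega_{d+1}}\pi\bigg[\frac\pi2\cos\tfrac{\pi d}2\;\Psi(0)-\int_0^\infty\Big(\Im\big[\ii^{-d}\Psi(\ii y)\big]+\sin\tfrac{\pi d}2\;\Psi(-y)\Big)\frac{\dd y}y\bigg],
\]
and the integral converges absolutely. If $P\subseteq\bar{\mathbb B}^d$, then the left-hand side is $\Vol_d(P)$, and
\[
\Psi(t)=\eee^{-t^2/2}\prod_{j=1}^d\Big(\eee^{(\tau_j^+t)^2/2}\Phi(\tau_j^+t)+\eee^{(\tau_j^-t)^2/2}\Phi(\tau_j^-t)\Big).
\]
\end{theorem}
\begin{proof}
Up to reflections, the part of $P\cap P^\circ$ in the orthant with signs $\sigma$ is
\[
\Big\{x:0\leq x_j\leq\tau_j\text{ for all }j,\ \ \sum_j\tau_jx_j\leq1\Big\},\qquad\tau=\tau^\sigma.
\]
This is the truncation of $\conv(0,e_1/\tau_1,\ldots,e_d/\tau_d)$. The vectors $(1,0)$ and $(1,e_j/\tau_j)$ satisfy~\eqref{eq:gram} with $\mu_0=0$ and $\mu_j=1/\tau_j^2$. Summing Theorem~\ref{thm:simplex}(b) over $\sigma$ gives
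\[
\Vol_d(P\cap P^\circ)=\frac{\omega_{d+1}}\pi\,\cI\Big[\frac{\ii^{-d}\Psi(\ii z)}z\Big].
\]
The second identity in~\eqref{eq:realform} turns this into the stated formula. If $P\subseteq\bar{\mathbb B}^d$, then all $\tau_j^\pm\geq1$. Only $G=\varnothing$ then occurs in~\eqref{eq:Psi}, and the sum over $\sigma$ factorizes.
\end{proof}

\subsection{Example: Volumes of regular crosspolytopes}
\begin{proof}[Proof of Theorem~\ref{thm:regular}(b)]
Take all $\tau_j^\pm$ equal to $1/\sqrt\mu$ in Theorem~\ref{thm:cross}. Then $\Psi(\sqrt\mu\,t)=2^d\psi_{d,\mu}(t)$, and the measure $\mathrm dy/y$ is invariant under scaling.
\end{proof}

\section{Monotonicity of the simplicial density}
We compare a regular simplex with its vertex figure. In a suitable radial variable, the relation between the two does not involve the curvature, and this allows an induction on likelihood ratios.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
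Let $\sn t$ denote $\sin t$, $t$, or $\sinh t$, according to the curvature, and let $\cs=\sn'$. For $d\geq1$ and $C>-1/d$, let $\rho$ be the distance from a uniform random point of the regular simplex to the nearest vertex. Put $Y_{d,C}=\sn\rho/\sn r$ and
\[
\alpha=\frac{C-1}2,\qquad C'=\frac C{1+C},\qquad y_d=\sqrt{\frac{2d}{d+1}},\qquad g(y)=2\sqrt{(1-y^{-2})_+}.
\]
If $y=\sn\rho/\sn r$, then $\cs^2\rho=1+\alpha y^2$; in particular, $\cs^2r=1+\alpha$. Note also that $1+\alpha y_d^2=(1+dC)/(d+1)>0$.

\medskip\noindent
\emph{Step 1: A recursion.}
We claim that $\cs\rho>0$, and that $Y_{d,C}$ has a density which vanishes outside $(0,y_d)$ and which, on this interval, is positive and proportional to
\begin{equation}\label{eq:density}
\frac{y^{d-1}}{\sqrt{1+\alpha y^2}}\;\P\big[Y_{d-1,C'}\geq g(y)\big].
\end{equation}
For $d=1$ the last factor is omitted, and the claim holds because $\rho$ is uniform on $[0,r]$.

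Let $d\geq2$. By symmetry, we may condition on $v_0$ being the nearest vertex. In homogeneous barycentric coordinates, this region is given by $0\leq x_j\leq x_0$ for $j\geq1$. It therefore consists of all points in the cone spanned by the edges at $v_0$ that are at least as close to $v_0$ as to any other vertex.

By the law of cosines, the directions of this cone form a regular spherical $(d-1)$-simplex with parameter $C'$. Its half edge length $r'$ satisfies $\sin r'=1/(2\cs r)$. Fix a direction, and let $\theta$ be its angle with the nearest edge. By induction, $\cos\theta>0$. The point at distance $\rho$ in this direction lies in our region if and only if
\[
\sn\rho\,\cs r\cos\theta\leq\cs\rho\,\sn r.
\]
This forces $\cs\rho>0$. Put $y=\sn\rho/\sn r$ and $y'=\sin\theta/\sin r'=2\cs r\sin\theta$. After squaring, the inequality becomes
\[
y^2\big(1-y'^2/4\big)\leq1,\qquad\text{that is,}\qquad y'\geq g(y).
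\]
For a uniform direction, $y'$ has the law of $Y_{d-1,C'}$. The radial volume element $\sn^{d-1}\rho\dd\rho$ is proportional to $y^{d-1}(1+\alpha y^2)^{-1/2}\dd y$. Since $g(y_d)=y_{d-1}$, the claim follows.

\medskip\noindent
\emph{Step 2: Likelihood ratios.}
We show by induction on $d$ that, for all $C_1<C_2$, the ratio $\Lambda$ of the density of $Y_{d,C_2}$ to that of $Y_{d,C_1}$ is strictly decreasing on $(0,y_d)$. The first factor in~\eqref{eq:density} contributes $\sqrt{(1+\alpha_1y^2)/(1+\alpha_2y^2)}$, which is strictly decreasing because $\alpha_1<\alpha_2$. This settles $d=1$.

For $d\geq2$, we have $C_1'<C_2'$, so the corresponding ratio $\widetilde\Lambda$ in dimension $d-1$ is decreasing. Hence
\[
\frac{\P[Y_{d-1,C_2'}\geq t]}{\P[Y_{d-1,C_1'}\geq t]}=\E\big[\widetilde\Lambda(Y_{d-1,C_1'})\,\big|\,Y_{d-1,C_1'}\geq t\big]
\]
is nonincreasing in $t\in[0,y_{d-1})$. Since $g$ is nondecreasing, the induction is complete.

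Finally, $\varrho_d(C)=\P[Y_{d,C}\leq1]$, and $1<y_d$ for $d\geq2$. Therefore
\[
\frac{\varrho_d(C_2)}{\varrho_d(C_1)}=\E\big[\Lambda(Y_{d,C_1})\,\big|\,Y_{d,C_1}\leq1\big]>\E\,\Lambda(Y_{d,C_1})=1.\qedhere
\]
\end{proof}

\end{document}
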